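# Strong solutions of the three-dimensional Abels–Garcke–Grün model by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Giorgini's theorem on local strong solutions of the Abels–Garcke–Grün system with logarithmic potential in three dimensions. Existence and uniqueness both follow from one application of Banach's fixed point theorem. Neither the evolution system nor its initial data are regularized. The proof also removes the hypothesis of strict separation from the pure phases from the uniqueness statement.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^3$. The Abels–Garcke–Grün model [3] is

$$
\begin{aligned}
&\partial_t(\rho u)+\operatorname{div}\big(u\otimes(\rho u+J)\big)-\operatorname{div}(\nu Du)+\nabla P=-\operatorname{div}(\nabla\phi\otimes\nabla\phi),\qquad \operatorname{div}u=0,\\
&\partial_t\phi+u\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\Delta\phi+F'(\phi)-\theta_0\phi,\\
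&u=0,\quad\partial_n\phi=\partial_n\mu=0\ \text{ on }\partial\Omega,\qquad (u,\phi)|_{t=0}=(u_0,\phi_0).
\end{aligned}\tag{1}
$$

Here $Du$ is the symmetric gradient, and

$$
\rho(\phi)=\rho_1\tfrac{1+\phi}2+\rho_2\tfrac{1-\phi}2,\qquad \nu(\phi)=\nu_1\tfrac{1+\phi}2+\nu_2\tfrac{1-\phi}2,\qquad J=-\tfrac{\rho_1-\rho_2}2\nabla\mu,
$$

$$
F(s)=\tfrac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big],
$$

with $\rho_i,\nu_i>0$ and $0<\theta<\theta_0$. Let $V$ be the space of divergence-free fields in $H^1_0$, and let $L^2_\sigma$ be its closure in $L^2$. A bar denotes the mean over $\Omega$, and $L^pE$ stands for $L^p(0,T;E)$.

We call the data *admissible* if $u_0\in V$, $\phi_0\in H^2$, and

$$
\|\phi_0\|_{L^\infty}\le1,\qquad|\overline{\phi_0}|<1,\qquad\partial_n\phi_0=0,\qquad\mu_0:=-\Delta\phi_0+F'(\phi_0)-\theta_0\phi_0\in H^1 .
$$

The last condition entails $|\phi_0|<1$ a.e. A *strong solution* on $[0,T]$ satisfies (1) almost everywhere, has $|\phi|<1$ a.e. and $\overline P=0$, and has the regularity

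$$
\begin{aligned}
&u\in C([0,T];V)\cap L^2H^2,\qquad \partial_tu\in L^2L^2_\sigma,\qquad P\in L^2H^1,\\
&\phi\in L^\infty W^{2,6},\qquad\partial_t\phi\in L^\infty (H^1)'\cap L^2H^1,\\
&\mu\in L^\infty H^1\cap L^2H^3,\qquad F'(\phi)\in L^\infty L^6 .
\end{aligned}
$$

**Theorem.** *Let $(u_0,\phi_0)$ be admissible, with $\|u_0\|_{H^1}+\|\phi_0\|_{H^2}+\|\mu_0\|_{H^1}\le M$.*

1. *There is a strong solution on an interval $[0,T_0]$, where $T_0>0$ depends only on $M$, $\Omega$ and the parameters.*
2. *Any two strong solutions with these data coincide on their common interval of existence.*

### Previous results

Part 1 is due to Giorgini [7, Theorem 1.1]. That theorem also asserts uniqueness when $\|\phi_0\|_{L^\infty}=1-\delta_0<1$, on a shorter interval depending on $\delta_0$. Part 2 contains this assertion.

The existence proof in [7] uses three nested approximations: a regularized initial datum, a viscous Cahn–Hilliard equation, and a Galerkin scheme for the velocity. It requires a regularity and separation theory for the viscous equation, Schauder's theorem, a coupled higher-order estimate with fourteen terms, and three passages to the limit. Uniqueness is a separate argument.

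Later work keeps this route. Abels, Garcke and Giorgini [2] use the viscous theory of [7] to treat rougher velocities, and their weak–strong uniqueness theorem assumes separation. Grasselli, Ouyang and Wu [9] extend the scheme of [7] to variable mobility and surfactants, which we do not consider. Their three-dimensional uniqueness result also assumes separation.

Direct iterations are known when the singularity of $F'$ plays no role. Abels and Weber [4] treat smooth potentials, and Lv [12] treats separated data in $H^5$.

### What is new

The obstacle to a direct iteration is the flux $J$. Without separation, no Lipschitz estimate for the difference of two chemical potentials is available. Two observations remove the need for one.

* The mass flux can be written without $\mu$. If $\mathbb P$ is the Leray projection and $N$ is the inverse of the Neumann operator $-\Delta$, then
$$\rho u+J=\mathbb P(\rho u)+\nabla N\partial_t\rho .$$
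* If velocities are compared in $L^2L^2$ by duality, the time derivative in this formula can be integrated by parts. Only the $L^2H^1$ distance between the phase fields is then needed, and monotonicity of $F'$ controls that distance.

The proof thus reduces to two uncoupled problems (Section 3) and one contraction (Section 4). To my knowledge, both this argument and uniqueness without separation in three dimensions are new. Section 5, which is not needed for the Theorem, derives the stability result of [7] from the same estimate.

Several ingredients are borrowed. The Cahn–Hilliard equation is treated as a monotone evolution in $(H^1)'$ in [5, 1]. Coefficients are frozen at $t=0$ in [4]. Contracting in a weak norm on a ball of a strong norm is Kato's method [11], and uniqueness by duality goes back to Holmgren. Weak norms give uniqueness for matched densities in [8]. Versions of Lemmas 1–3 appear in [1, 4, 5, 8]; we prove all three here.

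## 2. Notation and textbook tools

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_{p,q}$ for the norm of $L^pL^q$. The symbol $\iint$ is the integral over $\Omega\times(0,T)$. For two quantities $a,\tilde a$ we put $\delta a=a-\tilde a$.

Let $\mathcal H$ consist of the elements of $(H^1)'$ that vanish on constants. For $f\in\mathcal H$, let $Nf\in H^1$ be the mean-zero solution of $(\nabla Nf,\nabla\eta)=\langle f,\eta\rangle$ for all $\eta\in H^1$. Then $\mathcal H$ is a Hilbert space with $(f,g)_*=(\nabla Nf,\nabla Ng)$, and $\|\cdot\|_*$ is equivalent to the norm of $(H^1)'$. For a field $g\in H^1$ with $g\cdot n=0$,

$$
\mathbb Pg=g+\nabla N\operatorname{div}g,\qquad\|\operatorname{div}g\|_*\le\|g\|.\tag{2}
$$

We use the following standard facts.

**(T1)** The inequalities of Sobolev, Poincaré and Korn, the interpolation inequality $\|h\|_3^2\le C\|h\|\,\|h\|_{H^1}$, and Agmon's inequality $\|h\|_\infty\le C\|h\|^{1/4}\|h\|_{H^2}^{3/4}$. Also, $H^1(0,T;L^2)\cap L^2H^2\subset C([0,T];H^1)$.

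**(T2)** On mean-zero functions, $N$ is bounded $L^2\to H^2$, $L^6\to W^{2,6}$ and $H^1\to H^3$ [10, Ch. 2].

**(T3)** An element of $(H^{-1})^3$ that vanishes on $V$ equals $\nabla p$, with $\|p\|\le C\|\nabla p\|_{H^{-1}}$. If $u\in V$, $q\in L^2$ and $-\Delta u+\nabla q=g\in L^2$, then $\|u\|_{H^2}\le C\|g\|$ [14, Ch. I].

**(T4)** A continuous monotone map defined on a whole Hilbert space $E$ is maximal monotone, and so is its inverse [6, Ch. II]. Let $\mathcal A$ be maximal monotone, $y_0\in D(\mathcal A)$ and $f\in W^{1,1}(0,T;E)$. Then there is a Lipschitz function $y:[0,T]\to E$ with $y(0)=y_0$, $y(t)\in D(\mathcal A)$ for every $t$, and $y'+\mathcal Ay\ni f$ a.e. This is the Kōmura–Kato theorem [6, Ch. III], [13, Theorem IV.4.1].

Constants $C$ depend only on $M$, $\Omega$ and the parameters. Constants $C_R$ may also depend on a radius $R$. Neither depends on $T$.

Put $\kappa=\overline{\phi_0}$. Since $|F'|$ is convex, Jensen's inequality gives $|F'(\kappa)|\le\overline{|F'(\phi_0)|}\le C$. Hence $(1-|\kappa|)^{-1}\le C$.

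Our solution spaces are

$$
\begin{aligned}
X&=H^1(0,T;L^2_\sigma)\cap L^2(H^2\cap V),\\
Y&=\{\psi\in L^\infty W^{2,6}:\ \partial_n\psi=0,\ \partial_t\psi\in L^\infty\mathcal H\cap L^2H^1\},
\end{aligned}
$$

with norms

$$
\begin{aligned}
\|v\|_X&=\|\partial_tv\|_{2,2}+\|v\|_{L^2H^2}+\|v\|_{L^\infty H^1},\\
\|\psi\|_Y&=\|\psi\|_{L^\infty W^{2,6}}+\|\partial_t\psi\|_{L^\infty\mathcal H}+\|\nabla\partial_t\psi\|_{2,2}.
\end{aligned}
$$

Every $\psi\in Y$ has a mean that is constant in time.

## 3. Two uncoupled problems

### The convex Cahn–Hilliard equation without drift

Let $\mathcal D$ be the set of $\phi\in H^2$ such that

$$
\partial_n\phi=0,\qquad\overline\phi=\kappa,\qquad|\phi|<1\text{ a.e.},\qquad\hat\mu(\phi):=-\Delta\phi+F'(\phi)\in H^1 .
$$

Define $A:\mathcal D\to\mathcal H$ by $\langle A\phi,\eta\rangle=(\nabla\hat\mu(\phi),\nabla\eta)$. Then $\phi_0\in\mathcal D$ and $\|A\phi_0\|_*\le C$. Since $F'$ is increasing,

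$$
(A\phi-A\tilde\phi,\delta\phi)_*=(\hat\mu(\phi)-\hat\mu(\tilde\phi),\delta\phi)\ge\|\nabla\delta\phi\|^2\qquad(\phi,\tilde\phi\in\mathcal D).\tag{3}
$$

**Lemma 1.** *The map $A:\mathcal D\to\mathcal H$ is bijective, and*

$$
\|\phi\|_{W^{2,6}}+\|F'(\phi)\|_6+\|\hat\mu(\phi)\|_{H^1}\le C(1+\|A\phi\|_*^2).
$$

*Proof.* Injectivity follows from (3). It remains to construct, for $f\in\mathcal H$, a preimage that satisfies the bound. Put $h=Nf$.

Let $\beta_k$ be $F'$ truncated at heights $\pm k$ and extended by these values to $\mathbb R$. It is bounded, nondecreasing and Lipschitz. Its primitive $F_k(s)=\int_0^s\beta_k$ is convex and nonnegative, and $F_k(\pm1)\le F(1)$. Minimize the convex coercive functional $\int_\Omega\big(\frac12|\nabla\phi|^2+F_k(\phi)-h\phi\big)$ over $\phi\in H^1$ with mean $\kappa$. The minimizer satisfies

$$
-\Delta\phi_k+\beta_k(\phi_k)=h+c_k,\qquad\partial_n\phi_k=0,
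$$

with a constant $c_k$.

Test this equation with $s-\phi_k$, where $s=\pm1$. Convexity gives $\beta_k(\phi_k)(s-\phi_k)\le F_k(s)-F_k(\phi_k)\le F(1)$. Since $\overline h=0$, we get

$$
c_k(s-\kappa)|\Omega|\le F(1)|\Omega|+(h,\phi_k)-\|\nabla\phi_k\|^2\le C(1+\|h\|^2).
$$

The two choices of $s$ bound $|c_k|$. Testing with $\beta_k(\phi_k)^5$ gives $\|\beta_k(\phi_k)\|_6\le\|h+c_k\|_6$. By (T2),

$$
|c_k|+\|\beta_k(\phi_k)\|_6+\|\phi_k\|_{W^{2,6}}\le C(1+\|f\|_*^2).
$$

Along a subsequence, $c_k\to c$, and $\phi_k\to\phi$ weakly in $W^{2,6}$ and uniformly. Where $|\phi|\ge1$ we have $|\beta_k(\phi_k)|\to\infty$, so this set is null by Fatou's lemma. Elsewhere $\beta_k(\phi_k)\to F'(\phi)$ pointwise, and therefore weakly in $L^6$. Thus $\hat\mu(\phi)=h+c$. This gives $\phi\in\mathcal D$, $A\phi=f$ and the bound. ∎

By a *solution* of

$$
\partial_t\phi+A\phi=f\tag{4}
$$

we mean a function $\phi$ such that $\phi-\kappa$ is Lipschitz in time with values in $\mathcal H$, and such that $\phi(t)\in\mathcal D$ and (4) hold for a.e. $t$.

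**Lemma 2.** *Two solutions with right-hand sides $f,\tilde f$ satisfy*

$$
\|\delta\phi\|_{L^\infty\mathcal H}+\|\nabla\delta\phi\|_{2,2}\le2\big(\|\delta\phi(0)\|_*+\|\delta f\|_{L^1\mathcal H}\big).\tag{5}
$$

*For $f\in W^{1,1}(0,T;\mathcal H)$ there is a unique solution with $\phi(0)=\phi_0$. It satisfies $\phi(t)\in\mathcal D$ for every $t$, and*

$$
\|\phi\|_Y+\|F'(\phi)\|_{\infty,6}+\|\hat\mu(\phi)\|_{L^\infty H^1}\le C(1+b^2),
$$

*where $b=\|A\phi_0\|_*+\|f(0)\|_*+\|\partial_tf\|_{L^1\mathcal H}$.*

*Proof.* Let $y=\|\delta\phi\|_*$ and $a=y(0)+\|\delta f\|_{L^1\mathcal H}$. By (3),

$$
yy'+\|\nabla\delta\phi\|^2\le\|\delta f\|_*\,y .
$$

Hence $y\le a$, and integration then gives $\|\nabla\delta\phi\|_{2,2}^2\le a^2$. This proves (5) and uniqueness.

By Lemma 1 and (3), the map $f\mapsto A^{-1}f-\kappa$ is monotone and Lipschitz on $\mathcal H$. So $A(\kappa+\cdot)$ is maximal monotone, and (T4) provides the solution.

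The constant function $\phi_0$ solves (4) with right-hand side $A\phi_0$. Comparing it with $\phi$ on $[0,\tau]$, the bound $y\le a$ gives $\|\phi(\tau)-\phi_0\|_*\le\tau b$. Now apply (5) to $\phi(\cdot+\tau)$ and $\phi$ on $[0,T-\tau]$, divide by $\tau$, and let $\tau\to0$. We obtain

$$
\|\partial_t\phi\|_{L^\infty\mathcal H}+\|\nabla\partial_t\phi\|_{2,2}\le4b .
$$

Then (4) gives $\|A\phi\|_*\le5b$ a.e., and Lemma 1 gives the remaining bounds. ∎

### The Stokes problem with time-independent coefficients

Put $\rho_0=\rho(\phi_0)$ and $\nu_0=\nu(\phi_0)$. These functions are bounded below by $\min\rho_i$ and $\min\nu_i$ respectively. By Lemma 1, their norms in $W^{2,6}\subset W^{1,\infty}$ are at most $C$.

**Lemma 3.** *For $u_*\in V$ and $g\in L^2L^2$ there is a unique $u\in X$ with $u(0)=u_*$ and*

$$
\mathbb P\big(\rho_0\partial_tu-\operatorname{div}(\nu_0Du)\big)=\mathbb Pg .\tag{6}
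$$

*It satisfies $\|u\|_X\le C(\|u_*\|_{H^1}+\|g\|_{2,2})$.*

*Proof.* Give $L^2_\sigma$ the inner product $(\rho_0u,w)$. The form $(\nu_0Du,Dw)$ is symmetric and coercive on $V$, which embeds compactly in $L^2_\sigma$. So there is an orthonormal basis of eigenfunctions $e_j$, with eigenvalues $\lambda_j>0$. For $u=\sum c_je_j$, the weak form of (6) reads $c_j'+\lambda_jc_j=(g,e_j)$. Multiplying by $c_j'$ gives

$$
\lambda_jc_j(t)^2+\int_0^t|c_j'|^2\le\lambda_jc_j(0)^2+\int_0^T(g,e_j)^2 .
$$

Summing over $j$, we obtain a unique weak solution, with the stated bound for $\|u\|_{L^\infty H^1}+\|\partial_tu\|_{2,2}$.

At almost every time put $g_1=g-\rho_0\partial_tu$. By coercivity and (T3), $-\operatorname{div}(\nu_0Du)+\nabla p=g_1$ with $\|\nabla u\|+\|p\|\le C\|g_1\|$. Multiplying by the Lipschitz function $2/\nu_0$ yields

$$
-\Delta u+\nabla\frac{2p}{\nu_0}=\frac2{\nu_0}\big(g_1+Du\,\nabla\nu_0\big)+2p\,\nabla\frac1{\nu_0}.
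$$

By (T3), $\|u\|_{H^2}\le C\|g_1\|$, which gives the bound in $L^2H^2$. ∎

## 4. Proof of the Theorem

For $z=(v,\psi)\in X\times Y$ write $\rho=\rho(\psi)$ and $\nu=\nu(\psi)$. These are affine in $\psi$, and we do not need them to be positive. Define

$$
m=\mathbb P(\rho v)+\nabla N\partial_t\rho,\qquad\text{so that}\qquad\partial_t\rho+\operatorname{div}m=0 .\tag{7}
$$

The continuity equation thus holds for every $z$, whether or not $z$ is a solution. Set

$$
Bw=(\rho-\rho_0)\partial_tw+(m\cdot\nabla)w,\qquad Sw=-\operatorname{div}\big((\nu-\nu_0)Dw\big),
$$

$$
g(z)=-Bv-Sv-\operatorname{div}(\nabla\psi\otimes\nabla\psi),\qquad f(z)=-\operatorname{div}(\psi v+\theta_0\nabla\psi).
$$

Let $\Lambda z=(u,\phi)$, where $u$ solves (6) with force $g(z)$ and $u(0)=u_0$, and $\phi$ solves (4) with force $f(z)$ and $\phi(0)=\phi_0$. Step 1 shows that Lemmas 2 and 3 apply.

For $0<T\le1$ we study $\Lambda$ on the set

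$$
K_{R,T}=\{(v,\psi)\in X\times Y:\ v(0)=u_0,\ \psi(0)=\phi_0,\ \|v\|_X\le R,\ \|\psi\|_Y\le R\},
$$

with the distance

$$
d(z,\tilde z)=\|\delta v\|_{2,2}+T^{-1/4}\|\nabla\delta\psi\|_{2,2}.
$$

This is a metric because $\overline{\delta\psi}=0$. It is complete: a Cauchy sequence converges in $L^2L^2\times L^2H^1$, and the bounds, boundary conditions and initial values pass to the limit by weak and weak-$*$ compactness.

### Step 1. Bounds

Let $z\in K_{R,T}$ and $w\in X$. By Sobolev's inequality, (2) and (T2),

$$
\|\psi\|_{L^\infty W^{1,\infty}}+\|\mathbb P(\rho v)\|_{\infty,6}\le C_R .
$$

By (T1), (T2) and Hölder's inequality in time,

$$
\begin{aligned}
\|\psi-\phi_0\|_{\infty,\infty}&\le C_R\|\psi-\phi_0\|_{\infty,2}^{1/4}\le C_RT^{1/8},\\
\|\nabla N\partial_t\psi\|_{2,\infty}&\le CT^{1/8}\|\partial_t\psi\|_{L^\infty\mathcal H}^{1/4}\|\nabla\partial_t\psi\|_{2,2}^{3/4}\le C_RT^{1/8},\\
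\|\nabla w\|_{2,3}&\le CT^{1/4}\|w\|_X .
\end{aligned}
$$

Hölder's inequality also gives

$$
\begin{aligned}
\|Bw\|_{2,2}&\le\|\rho-\rho_0\|_{\infty,\infty}\|\partial_tw\|_{2,2}+\|\mathbb P(\rho v)\|_{\infty,6}\|\nabla w\|_{2,3}+\|\nabla N\partial_t\rho\|_{2,\infty}\|\nabla w\|_{\infty,2},\\
\|Sw\|_{2,2}&\le C\|\nu-\nu_0\|_{\infty,\infty}\|w\|_{L^2H^2}+C\|\nabla(\nu-\nu_0)\|_{\infty,6}\|\nabla w\|_{2,3}.
\end{aligned}
$$

Therefore

$$
\|Bw\|_{2,2}+\|Sw\|_{2,2}\le C_RT^{1/8}\|w\|_X .\tag{8}
$$

The term $\operatorname{div}(\nabla\psi\otimes\nabla\psi)$ is bounded by $C_R$ in $L^\infty L^2$. Hence $\|g(z)\|_{2,2}\le C_RT^{1/8}$. By (2), $\|f(z)(0)\|_*\le C$ and

$$
\|\partial_tf(z)\|_{L^1\mathcal H}\le T^{1/2}\|v\,\partial_t\psi+\psi\,\partial_tv+\theta_0\nabla\partial_t\psi\|_{2,2}\le C_RT^{1/2}.
$$

For $T$ small, both $\|g(z)\|_{2,2}$ and $\|\partial_tf(z)\|_{L^1\mathcal H}$ are at most $1$. Lemmas 2 and 3 then give a radius $R_0\le C$, **independent of $R$**, such that

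$$
\Lambda(K_{R,T})\subset K_{R_0,T}\qquad\text{whenever }T\le1/C_R .\tag{9}
$$

We take $R_0$ large enough that $K_{R_0,T}$ contains the pair of solutions of (6) and (4) with zero forces. In particular, this set is nonempty.

### Step 2. Contraction

Let $z,\tilde z\in K_{R,T}$ have images $(u,\phi)$ and $(\tilde u,\tilde\phi)$, and write $d=d(z,\tilde z)$. Then

$$
\|\delta v\|_{2,2}\le d,\qquad\|\delta\psi\|_{L^2H^1}\le CT^{1/4}d,\qquad\|\delta(\psi v)\|_{2,2}+\|\delta(\rho v)\|_{2,2}\le C_Rd .
$$

By (2), it follows that

$$
\|\delta f\|_{L^1\mathcal H}\le C_RT^{1/2}d .\tag{10}
$$

For the other force we claim that

$$
\Big|\iint\delta g\cdot w\Big|\le C_RT^{1/8}d\,\|w\|_X\qquad\text{for all }w\in X\text{ with }w(T)=0 .\tag{11}
$$

Put $\xi=\nabla N\delta\rho$, so that $\delta m=\mathbb P\delta(\rho v)+\partial_t\xi$. Then $-\iint\delta g\cdot w=I_1+I_2+I_3$, where

$$
\begin{aligned}
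I_1&=\iint(B\,\delta v+S\,\delta v)\cdot w,\\
I_2&=\iint\big[\delta\rho\,\partial_t\tilde v+(\partial_t\xi\cdot\nabla)\tilde v\big]\cdot w,\\
I_3&=\iint\Big[(\mathbb P\delta(\rho v)\cdot\nabla)\tilde v\cdot w+\delta\nu\,D\tilde v:Dw-\delta(\nabla\psi\otimes\nabla\psi):\nabla w\Big].
\end{aligned}
$$

*The term $I_1$.* The operator $S$ is symmetric. The operator $B$ is skew-symmetric on the pair $\delta v,w$. Indeed, by (7) and $\delta v(0)=w(T)=0$,

$$
\iint\big(B\,\delta v\cdot w+\delta v\cdot Bw\big)=-\iint(\partial_t\rho+\operatorname{div}m)\,\delta v\cdot w=0 .
$$

So $I_1=\iint\delta v\cdot(Sw-Bw)$, and (8) gives $|I_1|\le C_RT^{1/8}d\,\|w\|_X$.

*The term $I_2$.* We have $\xi\in H^1(0,T;H^2)$, $\xi(0)=0$ and $\delta\rho=-\operatorname{div}\xi$. Suppose first that $\tilde v$ is smooth in time with values in $H^2\cap V$. Integration by parts, in space for the first line and in time for the second, gives

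$$
\begin{aligned}
\iint\delta\rho\,\partial_t\tilde v\cdot w&=\iint(\xi\cdot\nabla)\partial_t\tilde v\cdot w+\iint(\xi\cdot\nabla)w\cdot\partial_t\tilde v,\\
\iint(\partial_t\xi\cdot\nabla)\tilde v\cdot w&=-\iint(\xi\cdot\nabla)\partial_t\tilde v\cdot w-\iint(\xi\cdot\nabla)\tilde v\cdot\partial_tw .
\end{aligned}
$$

The terms containing $\nabla\partial_t\tilde v$ cancel, and so

$$
I_2=\iint\big[(\xi\cdot\nabla)w\cdot\partial_t\tilde v-(\xi\cdot\nabla)\tilde v\cdot\partial_tw\big].
$$

For fixed $\xi$ and $w$, both sides are continuous in $\tilde v\in X$. Reflecting and mollifying $\tilde v$ in time therefore proves this identity in general. By (T2), $\|\xi\|_{2,\infty}\le C\|\delta\psi\|_{L^2H^1}$. Hence

$$
|I_2|\le\|\xi\|_{2,\infty}\big(\|\nabla w\|_{\infty,2}\|\partial_t\tilde v\|_{2,2}+\|\nabla\tilde v\|_{\infty,2}\|\partial_tw\|_{2,2}\big)\le C_RT^{1/4}d\,\|w\|_X .
$$

*The term $I_3$.* By Hölder's inequality,

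$$
\begin{aligned}
|I_3|&\le\|\nabla\tilde v\|_{2,3}\big(\|\delta(\rho v)\|_{2,2}\|w\|_{\infty,6}+\|\delta\nu\|_{2,6}\|\nabla w\|_{\infty,2}\big)+C_R\|\nabla\delta\psi\|_{2,2}\|\nabla w\|_{2,2}\\
&\le C_RT^{1/4}d\,\|w\|_X .
\end{aligned}
$$

This proves (11).

Lemma 3 with time reversed provides $w\in X$ such that

$$
\mathbb P\big(-\rho_0\partial_tw-\operatorname{div}(\nu_0Dw)\big)=\delta u,\qquad w(T)=0,\qquad\|w\|_X\le C\|\delta u\|_{2,2}.
$$

The function $\delta u$ solves (6) with force $\delta g$ and zero initial value. Testing that equation with $w$ gives $\|\delta u\|_{2,2}^2=\iint\delta g\cdot w$. By (11), $\|\delta u\|_{2,2}\le C_RT^{1/8}d$. By (5) and (10), $\|\nabla\delta\phi\|_{2,2}\le C_RT^{1/2}d$. Together these give

$$
d(\Lambda z,\Lambda\tilde z)\le C_RT^{1/8}\,d(z,\tilde z)\qquad\text{for all }z,\tilde z\in K_{R,T}.\tag{12}
$$

### Step 3. The fixed points are exactly the strong solutions

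Let $z=(u,\phi)\in X\times Y$ have initial value $(u_0,\phi_0)$. The equation $\partial_t\phi+A\phi=f(z)$ says that $\phi(t)\in\mathcal D$ for a.e. $t$ and that $\mu=\hat\mu(\phi)-\theta_0\phi$ satisfies

$$
\mu-\overline\mu=-N\big(\partial_t\phi+\operatorname{div}(\phi u)\big).\tag{13}
$$

The argument of $N$ lies in $L^2H^1$, because $u\in L^\infty H^1$ and $\nabla\phi\in L^\infty W^{1,6}$. By (T2), equation (13) thus gives $\mu-\overline\mu\in L^2H^3$, and it is equivalent to $\partial_t\phi+u\cdot\nabla\phi=\Delta\mu$ with $\partial_n\mu=0$.

Suppose (13) holds. Since $\rho$ is affine and $\operatorname{div}u=0$, we have $J=\nabla N(\partial_t\rho+\operatorname{div}(\rho u))$. By (2) and (7),

$$
\rho u+J=m,\qquad\partial_t(\rho u)+\operatorname{div}(u\otimes m)=\rho\,\partial_tu+(m\cdot\nabla)u .
$$

So (6) with force $g(z)$ is precisely the Leray projection of the momentum equation in (1). All its terms lie in $L^2L^2$. By the Helmholtz decomposition, it is equivalent to the momentum equation with a unique mean-zero pressure $P\in L^2H^1$.

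Hence a fixed point solves (1). Lemma 2 supplies the remaining properties $\mu\in L^\infty H^1$ and $F'(\phi)\in L^\infty L^6$, so it is a strong solution. Conversely, a strong solution conserves $\overline\phi$, so it lies in $X\times Y$. By the same equivalences and the uniqueness in Lemmas 2 and 3, it is a fixed point.

### Step 4. Conclusion

*Existence.* Take $R=R_0$. By (9) and (12), $\Lambda$ is a contraction of $K_{R_0,T_0}$ into itself for some $T_0>0$ that depends only on $M$, $\Omega$ and the parameters. Its fixed point is a strong solution by Step 3.

*Uniqueness.* Let $z,\tilde z$ be strong solutions on $[0,T_*]$ with the same data. For some $R$, both lie in $K_{R,T}$ for all $T\le\min\{1,T_*\}$, and both are fixed points of $\Lambda$. By (12) they agree on $[0,T]$ for small $T$.

Let $[0,t_0]$ be the largest interval on which they agree; it is closed by continuity. By Step 3 and Lemma 2, $\phi(t_0)\in\mathcal D$, so $z(t_0)$ is admissible. If $t_0<T_*$, the same argument started at $t_0$ extends the agreement beyond $t_0$. Hence $t_0=T_*$. ∎

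## 5. A by-product: comparison with Model H

The estimates of Step 2 also give the second result of [7], its Theorem 1.2.

**Corollary.** *Let $(u,\phi)$ be a strong solution on $[0,T_*]$. Let $(u_H,\phi_H)$ be a strong solution on the same interval with the same data, but with $\rho_1$ and $\rho_2$ both replaced by $\rho_H>0$. Put*

$$
\varepsilon=\Big|\frac{\rho_1-\rho_2}2\Big|+\Big|\frac{\rho_1+\rho_2}2-\rho_H\Big|,\qquad e(t)=\|(u-u_H)(t)\|_{V'}+\|(\phi-\phi_H)(t)\|_* .
$$

*Then $e\le C'\varepsilon$ on $[0,T_*]$. Here $C'$ depends only on $\Omega$, the parameters, $T_*$ and the $X\times Y$ norms of the two solutions.*

On the existence interval given by the Theorem, these norms are bounded in terms of $M$.

*Proof.* Use the construction of Section 4 for the density $\rho_H$ on an interval $[t_0,t_0+T]$ with $T\le1$. Take $\nu_0=\nu(\phi_H(t_0))$, $z=(u_H,\phi_H)$ and $\tilde z=(u,\phi)$. The constants in Lemma 3 and Step 2 are uniform in $t_0$, because $\|\phi_H(t_0)\|_{W^{2,6}}\le\|\phi_H\|_Y$.

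The phase fields solve (4) with forces $f(z)$ and $f(\tilde z)$. The difference $\delta u=u_H-u$ solves (6) with force $\delta g+r$, where

$$
r=(\rho(\phi)-\rho_H)\big(\partial_tu+(u\cdot\nabla)u\big)+(J\cdot\nabla)u .
$$

Equation (13) bounds $\nabla\mu$ in $L^2L^\infty$, so $\|r\|_{2,2}\le C'\varepsilon$.

For constant density, $\rho-\rho_0$ and $\xi$ vanish, and the proof of (11) involves no integration by parts in time. So (11) holds for every $w\in X$, and neither (10) nor (11) requires $z(t_0)=\tilde z(t_0)$.

Test the equation for $\delta u$ with the backward solution $w$ of Step 2. Then test it with the backward solutions that have zero force and arbitrary final value in $V$. This gives

$$
\|\delta u\|_{2,2}+\|\delta u(t_0+T)\|_{V'}\le C'\big(e(t_0)+\varepsilon+T^{1/8}d\big).
$$

Adding $T^{-1/4}$ times (5) and using (10), we obtain

$$
e(t_0+T)+d\le C'\big(T^{-1/4}e(t_0)+\varepsilon+T^{1/8}d\big).
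$$

The last term is absorbed for $T\le\tau$, where $\tau>0$ is independent of $t_0$. Every $t\in(0,T_*]$ is reached from $0$ by one step of length at most $\tau$, followed by at most $T_*/\tau$ steps of length $\tau$. Since $e(0)=0$, the claim follows. ∎
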